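\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{X_{\mathrm{bist}}}
\newcommand{\au}{a^{\mathrm u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\title{Stratification of the phase space and generic stability of bistable solutions for parabolic gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For parabolic systems of the form
\[
\partial_t u=\partial_x^2u-\nabla V(u),\qquad x\in\R,\quad u\in\R^d,
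\]
with a generic coercive potential $V$, the initial conditions that are close to minimum points of $V$ at both ends of space are classified according to their asymptotic pattern of travelling fronts and standing pulses. A pattern is reached by some solution if and only if its neighbouring pulses repel each other, and the positions of its waves then obey explicit laws. The initial conditions leading to it form an embedded $C^1$ submanifold whose codimension is the total Morse index of the pattern, and a strict partial order forbids cycles between these submanifolds. As a consequence, an open, dense and prevalent set of these initial conditions gives Lyapunov stable solutions, which resolve into linearly stable fronts and pulses. There is neither a comparison principle nor a finite energy in this setting. The global part of the proof rests instead on a Liouville theorem for entire solutions, which shows that an invading front cannot slow down.
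\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification:} 35K57, 35B40, 35C07, 37L10, 37C20.\\
\emph{Key words and phrases:} parabolic gradient systems, propagating terraces, standing pulses, stable manifolds, Morse index, prevalence, Liouville theorem.}

\tableofcontents

\section{Introduction}

This paper describes how the long-time behaviour of the solutions of
\begin{equation}\label{pde}
u_t=u_{xx}-\nabla V(u),\qquad x\in\R,\quad u(x,t)\in\R^d,
\end{equation}
depends on their initial condition. Risler \cite{Rglob} proved that every \emph{bistable} solution approaches a pattern of travelling and standing waves, under hypotheses on $V$ which Joly and Risler \cite{JR} showed to be generic. These results do not say which patterns occur, which ones are seen from a typical initial condition, or how the corresponding basins fit together. The following corollary of Theorems \ref{thm:gen} to \ref{thm:typical} summarizes the answers. Its terms are defined in the next subsections.

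\begin{corollary}\label{cor:main}
For a generic coercive potential $V$:
\begin{enumerate}
\item a pattern is reached by some solution if and only if its neighbouring pulses repel each other;
\item the initial conditions leading to such a pattern form an embedded $C^1$ submanifold, whose codimension is the number of unstable eigenvalues of the fronts and pulses of the pattern;
\item a small enough perturbation of a bistable initial condition either preserves its pattern, or makes the fronts faster in the lexicographic sense, or preserves their speeds and lowers the energy of the pulses;
\item for an open, dense and prevalent set of bistable initial conditions, the solution is Lyapunov stable for the uniform norm, and its pattern consists only of stable travelling fronts and stable asymmetric pulses.
\end{enumerate}
\end{corollary}

\subsection{Bistable solutions, fronts and pulses}

The potential $V$ is of class $C^3$ and \emph{coercive}: $\liminf_{|u|\to\infty}u\cdot\nabla V(u)/|u|^2>0$. Let $X$ be the space of bounded uniformly continuous functions $\R\to\R^d$, with the uniform norm $\|\cdot\|$, and write $\langle f,g\rangle=\int_\R f\cdot g$. System \eqref{pde} defines a global $C^1$ semi-flow $S_t$ on $X$, and the orbits of a bounded set are uniformly bounded.

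A \emph{minimum point} is a nondegenerate local minimum point of $V$. A solution is \emph{bistable} if there are minimum points $m_\pm$ such that $\limsup_{x\to\pm\infty}|u(x,t)-m_\pm|\to0$ as $t\to+\infty$. The corresponding initial conditions form an open subset $\Xb$ of $X$, which contains every function close enough to minimum points at both ends of space \cite{Rrel}.

When $V$ is a Morse function its critical points are finite in number. We then fix $\varrho,\mu>0$ such that they are more than $2\varrho$ apart and, for every minimum point $m$,
\begin{equation}\label{rho}
|u-m|\le\varrho\implies (u-m)\cdot\nabla V(u)\ge\mu|u-m|^2 .
\end{equation}
A \emph{wave} with speed $c\in\R$ \emph{connecting $m^-$ to $m^+$} is a nonconstant solution of
\begin{equation}\label{ode}
\phi''+c\phi'=\nabla V(\phi)
\end{equation}
whose limits $m^\pm=\phi(\pm\infty)$ are minimum points. It is a \emph{travelling front} if $c\ne0$ and a \emph{standing wave} if $c=0$. A standing wave with $m^-=m^+$ is a \emph{pulse}, and a pulse is \emph{symmetric} if one of its translates is even. Unless otherwise stated, waves are translated so that $0$ is the last point where $|\phi-m^+|=\varrho$. Let
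\[
L_\phi=\partial_\xi^2+c\,\partial_\xi-D^2V(\phi),\qquad M(\phi)=\int_\R e^{c\xi}|\phi'(\xi)|^2\,d\xi .
\]
The wave is \emph{nondegenerate} if the kernel of $L_\phi$ in $X$ is $\R\phi'$. Its \emph{Morse index} $\ind(\phi)$ is the number of positive eigenvalues of $L_\phi$, with multiplicity. It is \emph{stable} if it is nondegenerate and has index $0$.

Let $\sigma(m)$ be the square root of the smallest eigenvalue of $D^2V(m)$. A standing wave has expansions, which may be differentiated twice,
\begin{equation}\label{tails}
\phi(\xi)-m^\pm=e^{-\sigma(m^\pm)|\xi|}\bigl(A^\pm(\phi)+O(e^{-\theta|\xi|})\bigr)\quad\text{as }\xi\to\pm\infty,
\end{equation}
where $\theta>0$ and $A^\pm(\phi)$ belongs to the eigenspace of that eigenvalue.

\subsection{Patterns and their stable sets}

A \emph{pattern} is a list $P=(m_0;\phi_1,\dots,\phi_q)$, with $q\ge0$, where $m_0$ is a minimum point, $\phi_j$ is a wave connecting $m_{j-1}$ to $m_j$, and the speeds satisfy $c_1\le\dots\le c_q$. For $z\in\R^q$ let
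\[
U_P(z)=m_0+\sum_{j=1}^q\bigl(\phi_j(\cdot-z_j)-m_{j-1}\bigr),
\]
and call $\ell_j=z_{j+1}-z_j$ the \emph{gaps} of $z$.

\begin{definition}[stable set]
A solution $u$ \emph{converges to $P$} if $\|u(t)-U_P(z(t))\|\to0$ as $t\to+\infty$, for some continuous function $z$ whose gaps go to $+\infty$ and such that $z_j(t)/t\to c_j$. The set of the corresponding initial conditions is denoted by $W(P)$.
\end{definition}

The waves and their order can be read from the local limits of $u$, so the sets $W(P)$ are pairwise disjoint. Let
\[
M_j=M(\phi_j),\qquad J=\{j:c_j=0\},\qquad J'=\{j:\ j\in J\text{ and }j+1\in J\},
\]
\[
\ind(P)=\sum_{j}\ind(\phi_j),\qquad E(P)=\sum_{j\in J}M_j .
\]
For $j\in J$, the quantity $M_j$ equals the energy $\int_\R\bigl(\frac12|\phi_j'|^2+V(\phi_j)-V(m_j)\bigr)$. For $j\in J'$ let
\[
\sigma_j=\sigma(m_j),\qquad \kappa_j=-2\sigma_j^2\,A^+(\phi_j)\cdot A^-(\phi_{j+1}),\qquad F_j(z)=\kappa_je^{-\sigma_j\ell_j},
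\]
and let $F_j=0$ for $j\notin J'$. The positions of the waves will be shown to follow the \emph{reduced system}
\begin{equation}\label{toda}
M_j(z_j'-c_j)=F_{j-1}(z)-F_j(z),\qquad 1\le j\le q .
\end{equation}

\begin{definition}[admissible pattern, reference motion]
The pattern $P$ is \emph{admissible} if $\kappa_j>0$ for every $j\in J'$, that is, if its neighbouring standing waves repel each other. In this case define $(\beta_j)_{j\in J}$ and $(\pi_j)_{j\in J'}$ by
\[
\beta_{j+1}-\beta_j=\frac1{\sigma_j},\qquad\sum_{j\in J}M_j\beta_j=0,\qquad \pi_j=-\sum_{i\in J,\ i\le j}M_i\beta_i>0 .
\]
A \emph{reference motion} is a solution $\zeta$ of \eqref{toda} of the form
\[
\zeta_j(t)=c_jt+b_j\ \ (j\notin J),\qquad \zeta_j(t)=\beta_j\log t+b_j\ \ (j\in J),
\]
where $b_{j+1}-b_j=\sigma_j^{-1}\log(\kappa_j/\pi_j)$ for $j\in J'$.
\end{definition}

A reference motion has one free constant for each travelling front, and a single one for the whole group of standing waves.

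\begin{definition}[order between patterns]
Let $\bc^+(P)$ be the list of the positive speeds of $P$, from the largest to the smallest, followed by infinitely many zeros. Let $\bc^-(P)$ be the same list for the absolute values of the negative speeds. Such lists are compared lexicographically. We write $P'\succ P$ if $\bc^+(P')\ge\bc^+(P)$ and $\bc^-(P')\ge\bc^-(P)$, and if in addition either one of these inequalities is strict or $E(P')<E(P)$. This is a strict partial order.
\end{definition}

\subsection{The space of potentials and the hypotheses}

Fix $k\ge2$ and let $\mathcal V$ be the set of coercive potentials of class $C^{k+1}$. As in \cite{JR}, the neighbourhoods of $V$ are obtained by adding functions which are uniformly small together with their derivatives up to order $k+1$. This makes $\mathcal V$ a Baire space. A subset is \emph{generic} if it contains a countable intersection of dense open sets. We denote by (H) the following five hypotheses.
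\begin{description}
\item[(H1)] $V$ is a Morse function, and every critical point at the same level as a minimum point is a minimum point.
\item[(H2)] For $c>0$, every bounded nonconstant solution of \eqref{ode} which goes to a minimum point at $+\infty$ is a wave.
\item[(H3)] Every wave is nondegenerate.
\item[(H4)] Two travelling fronts $\phi,\tilde\phi$ with $\phi(+\infty)=\tilde\phi(-\infty)$ have different speeds.
\item[(H5)] Two standing waves $\phi,\tilde\phi$ with $\phi(+\infty)=\tilde\phi(-\infty)$ satisfy $A^+(\phi)\cdot A^-(\tilde\phi)\ne0$.
\end{description}
Wells of equal depth, and thus standing fronts, are allowed by (H).

\subsection{Main results}

\begin{theorem}[genericity]\label{thm:gen}
For $V$ in a generic subset of $\mathcal V$, hypotheses \textup{(H)} hold and every standing wave is a pulse.
\end{theorem}

In the next three theorems, $V$ is any coercive $C^3$ potential satisfying (H).

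\begin{theorem}[realized patterns and asymptotic motion]\label{thm:real}
The set $W(P)$ is nonempty if and only if $P$ is admissible. If $u$ converges to $P$, there are a reference motion $\zeta$ and $\nu>0$ such that
\[
\|u(t)-U_P(\zeta(t))\|=O(t^{-\nu})\quad\text{as }t\to+\infty .
\]
The convergence is exponential on $\{|x|\ge\eps t\}$ for every $\eps>0$, and on the whole line if $P$ contains at most one standing wave.
\end{theorem}

The following theorem is the central result.

\begin{theorem}[stratification]\label{thm:strat}
The sets $W(P)$, for $P$ admissible, form a countable partition of $\Xb$, and:
\begin{enumerate}
\item $W(P)$ is an embedded $C^1$ submanifold of $X$ of codimension $\ind(P)$;
\item every point of $W(P)$ has a neighbourhood contained in $W(P)\cup\bigcup_{P'\succ P}W(P')$.
\end{enumerate}
\end{theorem}

To speak of almost every initial condition, take functions $g_l\in C_c^\infty(\R,\R^d)$, $l\in\mathbb N$, which span a dense subspace of $C_0(\R,\R^d)$ and satisfy $\sum\|g_l\|<\infty$. Let $G=\sum Y_lg_l$, where the $Y_l$ are independent and uniformly distributed in $[-1,1]$.

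\begin{theorem}[typical solutions and typical families]\label{thm:typical}
Let $X_{\mathrm{stab}}$ be the union of the sets $W(P)$ with $\ind(P)=0$.
\begin{enumerate}
\item $X_{\mathrm{stab}}$ is open and dense in $\Xb$. A bistable solution is Lyapunov stable in $X$ if and only if it starts in $X_{\mathrm{stab}}$.
\item For every $u_0\in X$, almost surely $u_0+G\notin\Xb\setminus X_{\mathrm{stab}}$. Thus $X_{\mathrm{stab}}$ is prevalent in $\Xb$, in the sense of \cite{HSY}.
\item More generally, let $\Upsilon:\R^p\to X$ be of class $C^1$. Almost surely, the family $\Upsilon+G$ avoids every $W(P)$ with $\ind(P)>p$ and is transverse to every $W(P)$ with $\ind(P)=p$.
\end{enumerate}
\end{theorem}

For $p=1$ the last conclusion is a sharp threshold theorem for systems: along almost every path in $\Xb$, only countably many initial conditions lie outside $X_{\mathrm{stab}}$. The number of open strata may be infinite, for an open set of potentials (Section \ref{sec:example}). We do not claim that the closure of a stratum is a union of strata, and the transversality of orbits connecting two patterns is not studied.

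Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}. Sections \ref{sec:local} to \ref{sec:trapped} deal with solutions that stay close to a pattern. Section \ref{sec:noreturn} shows that a solution which leaves a pattern cannot converge to it later. The proofs are completed in Section \ref{sec:proofs}.

\subsection{Short historical review}

For scalar equations, convergence to fronts and to stacked families of fronts goes back to Fife and McLeod \cite{FM77,FM81}; see \cite{DGM,Po,MP} for the modern theory of terraces. Sharp thresholds along monotone families of initial conditions were obtained in \cite{Zl,DM,MP}. These works use the comparison principle or the zero number, which are not available for \eqref{pde} when $d\ge2$.

For systems, the substitute is the existence of a weighted energy in every travelling frame \cite{FM77,Mu,GR,GJ,R08}. It led to the convergence theorem of \cite{Rrel,Rglob}, recalled below as Theorem \ref{thm:risler}. Concerning the dependence on the initial condition, Risler proved that the speed of the leading front is lower semi-continuous \cite{R08} and that the asymptotic energy is upper semi-continuous \cite{Rrel}; see also the discussion in \cite{Rglob}. Conclusion 2 of Theorem \ref{thm:strat} extends these properties to the whole pattern and makes them strict. Our Liouville theorem (Theorem \ref{thm:liouville}) borrows from \cite{GR,GJ} the idea of comparing frames with nearby speeds. Scalar results of a similar kind are proved by the sliding method \cite{BH}.

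The dynamics close to well separated waves is a classical subject \cite{CP,Ei,ZM,Wr}, and the force $F_j$ is the one computed in \cite{Ei}. Its non-vanishing is the motivation given in \cite{JR} for the study of the tails. For the damped Klein--Gordon equation on the line, C\^ote, Martel and Yuan \cite{CMY} obtained the analogue of Theorem \ref{thm:real}, with identical solitons and no travelling front. The manifold of two-solitons and the dynamics around it are studied in \cite{CMYZ,IN}. Sections \ref{sec:local} to \ref{sec:trapped} adapt this modulation approach to the uniform norm and to waves of different speeds, and use the topological argument of \cite{CMM}. Pulling back a stable manifold by backward uniqueness is a standard device on bounded domains \cite{He}.

On a bounded domain, the energy prevents a solution from returning to an equilibrium that it has left. Here the energy goes to $-\infty$ as soon as a front travels, and a destabilized wave may emit fronts which collide with the other waves after an arbitrarily long time. Dealing with this is the main new step. To the best of our knowledge, Theorems \ref{thm:strat} and \ref{thm:typical} are the first results of their kind for system \eqref{pde} with $d\ge2$.

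\section{Preliminary properties of solutions and waves}

In this section $V$ is a coercive Morse function. Uniformly bounded sequences of solutions are compact for the local $C^{2,1}$ convergence, away from the initial time. This is used without further mention.

\subsection{Solutions close to a minimum point}\label{ss:min}

Let $v$ be a solution and $m$ a minimum point. By \eqref{rho},
\begin{equation}\label{sub}
(\partial_t-\partial_x^2+\mu)|v-m|\le0\qquad\text{wherever }0<|v-m|\le\varrho .
\end{equation}
The scalar maximum principle gives the following four facts.
\begin{description}
\item[(a)] If $\|v(0)-m\|<\varrho$, then $\|v(t)-m\|\le e^{-\mu t}\|v(0)-m\|$.
\item[(b)] If a solution of \eqref{ode} satisfies $|\phi-m|\le\varrho$ on a half-line with endpoint $\xi_0$, then $|\phi(\xi)-m|\le\varrho e^{-\theta|\xi-\xi_0|}$ there, where $\theta>0$ solves $\theta^2+|c|\theta=\mu$. Hence the normalization of waves is well defined, and $|\phi-m^+|$ has a negative derivative at $0$.
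\item[(c)] Let $s>0$ and $\tau\ge2$, and assume that $|v-m|\le\varrho$ for $t\ge\tau$ and $st\le x\le3st$. Then
\[
|v-m|+|v_x|+|v_t|\le Ce^{-\gamma t}\qquad\text{for }t\ge2\tau\text{ and }|x-2st|\le1,
\]
where $C,\gamma>0$ depend only on $s$, $V$ and a bound on $v$. Indeed, $\varrho(e^{-\mu(t-\tau)}+e^{-\theta(x-st)}+e^{-\theta(3st-x)})$ is a supersolution for small $\theta$, and interior estimates give the derivatives.
\item[(d)] If $|v(x,t_0)-m|\le\varrho/2$ for $x\ge x_0$, then
\[
|v(x,t)-m|\le\varrho/2+Ke^{-(x-x_0)+(K+1)(t-t_0)}\qquad\text{for }t\ge t_0,
\]
where $K$ depends only on $V$ and a bound on $v$. Indeed, $(|v-m|-\varrho/2)_+$ is a subsolution of $\partial_t-\partial_x^2-K$ for large $K$.
\end{description}

\subsection{Linearization around a wave}\label{ss:lin}

We recall some classical facts (\cite{Sa} and \cite[Chapter 5]{He}). The operator $L_\phi$ generates an analytic semigroup on $X$. In the half-plane $\operatorname{Re}\lambda>-\mu$ its spectrum consists of isolated eigenvalues of finite multiplicity. The corresponding eigenfunctions $e$ are such that both $e$ and $e^{c\xi}e$ decay exponentially at both ends, with their derivatives. These eigenvalues are those of the self-adjoint realization of $L_\phi$ in $L^2(e^{c\xi}d\xi)$, so they are real and semisimple. In particular $\ind(\phi)$ is finite.

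\begin{lemma}[continuation]\label{lem:cont}
Let $\phi_0$ be a nondegenerate wave for $V_0$, with speed $c_0$. For $V$ close to $V_0$ there is, up to translation, exactly one wave $(c,\phi)$ close to $(c_0,\phi_0)$ in $\R\times X$. It is nondegenerate and is a $C^1$ function of $V$. If $W$ vanishes near the limits of $\phi$, then
\begin{equation}\label{dc}
Dc(V)\cdot W=-\frac{c}{M(\phi)}\int_\R e^{c\xi}\,W(\phi(\xi))\,d\xi .
\end{equation}
Existence, uniqueness and regularity also hold among even pulses, if $\phi_0$ is an even pulse and $\ker L_{\phi_0}$ contains no nonzero even function.
\end{lemma}

\begin{proof}
Since $0$ is a simple eigenvalue, the map $(\dot c,y)\mapsto L_{\phi_0}y+\dot c\,\phi_0'$ is an isomorphism onto $X$ when $y$ ranges over a complement of $\phi_0'$ in the domain of $L_{\phi_0}$. The implicit function theorem applies to \eqref{ode}, and the solutions it provides are waves by (b). Differentiating \eqref{ode} in the direction $W$ gives $L_\phi y+\dot c\,\phi'=\nabla W(\phi)$. Pairing with $e^{c\xi}\phi'$ and integrating by parts gives \eqref{dc}. In the last case $L_{\phi_0}$ is invertible on even functions.
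\end{proof}

\subsection{Discreteness of waves and convergence to a pattern}

\begin{lemma}\label{lem:finite}
Under \textup{(H)}, the set of waves is countable, and every compact subset of $(0,+\infty)$ contains the speeds of only finitely many waves.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cont}, the pairs $(c,\phi)$ form a discrete subset of a separable metric space, since profiles have limits at $\pm\infty$. So they are countably many.

Let $\phi_n$ be distinct waves with speeds $c_n\to c>0$ and the same limit at $+\infty$. They are uniformly bounded by coercivity, so a subsequence converges locally to some $\phi$. By (b), (H2) and the normalization, $\phi$ is a wave with speed $c$. Let $m=\phi(-\infty)$ and choose $\xi_0$ such that $|\phi-m|\le\varrho/2$ on $(-\infty,\xi_0]$.

Suppose that, for infinitely many $n$, there is a last point $\xi_n\le\xi_0$ where $|\phi_n-m|=\varrho$. Then $\xi_n\to-\infty$, and a subsequence of $\phi_n(\xi_n+\cdot)$ converges to a wave with speed $c$ and limit $m$ at $+\infty$. This contradicts (H4). Hence $|\phi_n-m|<\varrho$ on $(-\infty,\xi_0]$ for large $n$. By (b), $\phi_n\to\phi$ uniformly, which contradicts Lemma \ref{lem:cont}.
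\end{proof}

The following is the main theorem of \cite{Rglob}, in the form needed here. Its discreteness hypotheses ask that the set of speeds have empty interior and that the sets of normalized profiles be totally disconnected. Both follow from countability. The phase space of \cite{Rglob} is $H^1_{\mathrm{ul}}$, into which $S_1$ maps $X$ continuously.

\begin{theorem}[Risler]\label{thm:risler}
Assume that $V$ is coercive, satisfies \textup{(H1)} and \textup{(H2)}, and has countably many waves. Then every bistable solution converges to a pattern.
\end{theorem}

\section{Genericity of the hypotheses}\label{sec:gen}

\subsection{Reduction to a local statement}

By \cite[Sections 1.5, 9.3 and 10.1]{JR}, there is a generic set $\mathcal G$ of potentials with the following properties.
\begin{itemize}
\item $V$ is a Morse function with distinct critical values, so that standing waves are pulses.
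\item Every front with $c>0$ connecting a critical point to a minimum point starts from a minimum point, and is transverse.
\item Asymmetric pulses are transverse, and symmetric pulses are elementary.
\item At every minimum point the smallest eigenvalue of $D^2V$ is simple, and pulses approach their limit at the corresponding rate: $A^\pm(\phi)\ne0$.
\end{itemize}
Transversality means that the tangent spaces of the stable and unstable manifolds (suspended with respect to $c$ for a travelling front) meet only along the orbit. It implies nondegeneracy. An even pulse is elementary if $\ker L_\phi$ contains no nonzero even function. Moreover, for $c>0$ a bounded solution of \eqref{ode} goes to a critical point at $-\infty$, because $\frac12|\phi'|^2-V(\phi)$ is a strict Lyapunov function.

Thus (H1), (H2) and (H5) hold in $\mathcal G$. It remains to obtain (H4), for positive speeds by symmetry, and (H3) for symmetric pulses. The latter property was left open in \cite[Section 7.5]{JR}.

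Say that a front with speed in $[1/N,N]$, or a symmetric pulse, has \emph{size at most $N$} if $\|\phi'\|\ge1/N$ and one of its translates (the even one, for a pulse) satisfies $|\phi(\xi)-m^\pm|\le Ne^{-|\xi|/N}$ for $\pm\xi\ge0$. Let $V_0\in\mathcal G\cap\mathcal V$. If $V_n\to V_0$, any sequence of such waves for $V_n$ has a subsequence converging uniformly, with its speeds, to such a wave for $V_0$. By Lemma \ref{lem:cont}, $V_0$ has finitely many of them, and for $V$ in an open neighbourhood $\mathcal O$ of $V_0$ every wave of size at most $N$ is one of their continuations.

\begin{proposition}\label{prop:gen}
Each of the following conditions defines a closed subset of $\mathcal O$ with empty interior:
\begin{enumerate}
\item two given continued fronts $\phi,\tilde\phi$ with $\phi(+\infty)=\tilde\phi(-\infty)$ have the same speed;
\item a given continued even pulse $\phi$ is degenerate.
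\end{enumerate}
\end{proposition}

Since $\mathcal G$ is dense, this proposition shows that the two missing properties hold for waves of size at most $N$ on a dense open subset of $\mathcal V$. Intersecting these subsets with $\mathcal G$ proves Theorem \ref{thm:gen}.

\subsection{Proof of the local statement}

Both conditions are closed, by continuity of the continuation.

For the first one, let $m''=\phi(-\infty)$ and $m'=\phi(+\infty)$. The Lyapunov function above shows that $V(m'')<V(m')\le V(\tilde\phi(\xi))$ for all $\xi$. Take $W\ge0$ with compact support in $\{V(m'')<V<V(m')\}$ and positive at some point of $\phi(\R)$. By \eqref{dc}, the difference of the two speeds has a nonzero derivative in the direction $W$.

For the second one, we may assume by density that $V$ is smooth on a ball containing all profiles. By \cite[Section 3.3]{JR}, there is an open interval $I\subset(-\infty,0)$ on which $\phi'\neq0$ and whose image is visited only once by $\phi|_{(-\infty,0]}$. Let $\chi\ge0$ be a bump function supported in a small ball centred on $\phi(I)$, and positive at the centre. Let $W=\frac12\chi\operatorname{dist}(\cdot,\phi(I))^2$. This function is smooth and $\nabla W$ vanishes on $\phi(\R)$. So $\phi$ is still a pulse for $V+\eps W$, with linearized operator $L_\phi-\eps Q$, where $Q$ is $\chi(\phi)$ times the orthogonal projection onto $\phi'^{\perp}$.

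Suppose that $\phi$ is degenerate along a sequence of nonzero $\eps\to0$. Take $y_\eps$ in the kernel, of norm $1$ and orthogonal to $\phi'$ in $L^2$. Since $L_\phi y_\eps\to0$, a subsequence converges to a unit vector $y\in\ker L_\phi$ orthogonal to $\phi'$. From $0=\langle L_\phi y_\eps,y\rangle=\eps\langle Qy_\eps,y\rangle$ we get $\langle Qy,y\rangle=0$. Thus $y=\alpha\phi'$ on an interval, for a scalar function $\alpha$. The Wronskian $y'\cdot\phi'-y\cdot\phi''$ is constant, hence zero, and equals $\alpha'|\phi'|^2$ on this interval. So $\alpha$ is constant, and $y=\alpha\phi'$ on $\R$ by uniqueness. This contradiction proves Proposition \ref{prop:gen}. \qed

\section{Dynamics close to a pattern}\label{sec:local}

From now on (H) is assumed. Until the end of Section \ref{sec:noreturn}, $P$ is a pattern with $q\ge1$, and $U=U_P$.

\subsection{Notation}

For each $j$, let $e_{j0}=\phi_j'$, and let $e_{j\alpha}$, $1\le\alpha\le\ind(\phi_j)$, be eigenfunctions of $L_{\phi_j}$ for the positive eigenvalues $\lambda_{j\alpha}$, orthogonal in $L^2(e^{c_j\xi}d\xi)$. Let $\lambda_{j0}=0$ and
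\[
\psi_{j\alpha}=e^{c_j\xi}e_{j\alpha}\Big/\int_\R e^{c_j\xi}|e_{j\alpha}|^2\,d\xi .
\]
When positions $z$ are given, the functions $\phi_j$, $e_{j\alpha}$ and $\psi_{j\alpha}$ are understood to be translated by $z_j$. The \emph{moments} of $w\in X$ are $a_{j\alpha}=\langle w,\psi_{j\alpha}\rangle$. We write $a=(a^0,\au)$, where $a^0$ collects the moments with $\alpha=0$, and we let $\Lambda$ be the diagonal matrix of the positive $\lambda_{j\alpha}$.

Fix $\theta>0$, small compared with all the decay rates above, and let
\[
\eta=\sum_{j\in J'}e^{-\sigma_j\ell_j},\qquad\omega=\sum_{j\notin J'}e^{-\theta\ell_j},\qquad\iota=\sum_{j}e^{-\theta\ell_j},
\]
where $1\le j<q$. For large gaps, $\eta\le\iota\le C\eta^\vartheta+\omega$ for some $\vartheta\in(0,1)$. By (H4), $c_j<c_{j+1}$ when $j\notin J'$.

\subsection{Linear estimates}

\begin{lemma}\label{lem:linear}
There are $\eps_0,\gamma_0,C>0$, with $\Lambda\ge\gamma_0$, such that the following holds. Let $z\in C^1([T,T'],\R^q)$ have gaps at least $1/\eps_0$, and let $w_t=w_{xx}-D^2V(U(z))w+f$ on $[T,T']$. Then
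\begin{equation}\label{moments}
a_{j\alpha}'=\lambda_{j\alpha}a_{j\alpha}+\langle f,\psi_{j\alpha}\rangle+O\bigl((\iota+|z'-c|)\|w\|\bigr).
\end{equation}
If moreover $|z'-c|\le\eps_0$, then
\begin{equation}\label{duhamel}
\|w(t)\|\le Ce^{-\gamma_0(t-T)}\|w(T)\|+C\int_T^te^{-\gamma_0(t-s)}\bigl(|a(s)|+\|f(s)\|\bigr)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi=\psi_{j\alpha}$ solves $\psi''-c_j\psi'-D^2V(\phi_j)\psi=\lambda_{j\alpha}\psi$, and $\int|U-\phi_j||\psi|=O(\iota)$. Integration by parts gives \eqref{moments}.

Let $\Pi_jw=\sum_\alpha a_{j\alpha}e_{j\alpha}$, and take $\beta$ larger than every $\lambda_{j\alpha}$. By (H3) and Section \ref{ss:lin}, the semigroups generated on $X$ by the operators $L_{\phi_j}-\beta\Pi_j$ and $\partial_x^2-D^2V(m_j)$ have norm at most $K_1e^{-\gamma_1t}$, with $\gamma_1>0$. Let $\mathcal U(t,s)$ be the evolution operator of
\[
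w_t=w_{xx}-D^2V(U(z))w-\beta\sum_j\Pi_jw .
\]
Its norm is at most $e^{K_2(t-s)}$, with $K_2$ independent of $z$. Choose $\tau>1$ such that $K_1e^{K_2-\gamma_1(\tau-1)}\le1/4$. We claim that $\|\mathcal U(s+\tau,s)\|\le1/2$ if $\eps_0$ is small.

Otherwise, after translations in space and time, there are motions $z^n$ corresponding to $\eps_0=1/n$ and solutions $w_n$ with $\|w_n(0)\|\le1$ and $|w_n(0,\tau)|\ge1/2$. Along a subsequence, either all $|z_j^n(0)|$ go to infinity, or exactly one $z_j^n(0)$ converges and the others go to infinity. By parabolic regularity and dominated convergence, a further subsequence of $w_n$ converges locally uniformly on $\R\times[1,\tau]$. The limit $w$ is bounded and Lipschitz in $x$. It evolves by one of the semigroups above, in the frame with speed $c_j$ in the second case. As $\|w(1)\|\le e^{K_2}$, we get $\|w(\tau)\|\le1/4$, a contradiction.

So $\mathcal U$ decays exponentially, and \eqref{duhamel} is the variation of constants formula.
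\end{proof}

\subsection{Interaction between the waves}

Let $R=U(z)_{xx}+\sum_jc_j\phi_j'-\nabla V(U(z))=\sum_j\nabla V(\phi_j)-\nabla V(U(z))$.

\begin{lemma}\label{lem:inter}
For large gaps, $\|R\|\le C(\eta+\omega)$ and, for every $j$,
\[
M_j\langle R,\psi_{j0}\rangle=F_j-F_{j-1}+O(\iota\eta+\omega).
\]
\end{lemma}

\begin{proof}
The midpoints of the gaps cut $\R$ into intervals $I_j\ni z_j$. On $I_j$ write $U=\phi_j+y$ with $y=\sum_{i\ne j}y_i$, where $y_i=\phi_i-m_i$ for $i<j$ and $y_i=\phi_i-m_{i-1}$ for $i>j$. Unless $i$ and $j$ both belong to $J$, we have $y_i=O(\omega)$ in $C^2(I_j)$. Hence $R=O(\omega)$ on $I_j$ if $j\notin J$.

Let $j\in J$, and consider the part of $I_j$ to the right of $z_j$; the other part is symmetric. There all $y_i$ are $O(\eta+\omega)$ in $C^2$, except $y_{j+1}$ when $j\in J'$. In that case \eqref{tails} gives $(|\phi_j-m_j|+|\phi_j'|)\,|y_{j+1}|\le C\eta$. Since
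\[
|\nabla V(m_j+v+v')-\nabla V(m_j+v)-\nabla V(m_j+v')|\le C|v||v'|
\]
for bounded $v,v'$, the bound on $\|R\|$ follows.

As $\int_{\R\setminus I_j}|\psi_{j0}|=O(\iota)$, it remains to compute $\int_{I_j}R\cdot\phi_j'$ for $j\in J$. On $I_j$ we have $R=y''-D^2V(\phi_j)y+O(|y|^2+\omega)$, and the bounds above give $\int_{I_j}|y|^2|\phi_j'|=O(\iota\eta+\omega)$. Using $\phi_j'''=D^2V(\phi_j)\phi_j'$ we obtain
\[
\int_{I_j}R\cdot\phi_j'=\bigl[y'\cdot\phi_j'-y\cdot\phi_j''\bigr]_{\partial I_j}+O(\iota\eta+\omega).
\]
By \eqref{tails}, the bracket equals $F_j$ at the right end and $F_{j-1}$ at the left end, up to $O(\iota\eta+\omega)$.
\end{proof}

\subsection{Modulation and control of the remainder}

Suppose that $v\in X$ is close to $U(z^*)$, where $z^*$ has large gaps. The Jacobian matrix of $z\mapsto(\langle v-U(z),\psi_{j0}\rangle)_j$ is $\mathrm{Id}+O(\iota+\|v-U(z)\|)$. So there is a unique $z$ close to $z^*$ such that
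\[
v=U(z)+r,\qquad\langle r,\psi_{j0}\rangle=0\quad\text{for all }j .
\]
It is a $C^1$ and uniformly Lipschitz function of $v$, and $|z-z^*|$ is bounded by a constant times the moments $a^0$ of $v-U(z^*)$. For a solution $v(t)$, the function $z(t)$ is of class $C^1$, and $\au(t)$ denotes the unstable moments of $r(t)$.

\begin{proposition}\label{prop:mod}
There are $\eps_1,\gamma,C>0$ such that, if a solution satisfies $\iota+\|r\|\le\eps_1$ on $[T,T']$, then on this interval
\begin{gather}
M_j(z_j'-c_j)=F_{j-1}-F_j+\mathcal R_j,\qquad|\mathcal R_j|\le C\bigl(\omega+(\iota+\|r\|)(\eta+\|r\|)\bigr),\label{reduced}\\
|(\au)'-\Lambda\au|\le C\bigl(\eta+\omega+(\iota+\|r\|)\|r\|\bigr),\label{unstable}\\
\|r(t)\|\le C\Bigl(\bigl(\|r(T)\|+\omega(T)\bigr)e^{-\gamma(t-T)}+|\au(T')|e^{-\gamma(T'-t)}+\eta(t)\Bigr).\label{remainder}
\end{gather}
\end{proposition}

\begin{proof}
The function $r$ solves the equation of Lemma \ref{lem:linear} with
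\begin{equation}\label{f}
f=R+\sum_i(z_i'-c_i)\phi_i'+O(\|r\|^2).
\end{equation}
Since $a^0\equiv0$ and $\langle\phi_i',\psi_{j0}\rangle=\delta_{ij}+O(\iota)$, equality \eqref{moments} gives
\[
z_j'-c_j=-\langle R,\psi_{j0}\rangle+O\bigl((\iota+\|r\|)(|z'-c|+\|r\|)\bigr).
\]
Hence $|z'-c|+\|f\|\le C(\eta+\omega+(\iota+\|r\|)\|r\|)$. Together with Lemma \ref{lem:inter} and \eqref{moments}, this yields \eqref{reduced} and \eqref{unstable}.

Fix a small $\gamma\le\gamma_0/2$. As $|z'-c|\le C\eps_1$, for small $\eps_1$ we have $|\eta'|\le\gamma\eta$ and $\omega(t)\le\omega(T)e^{-\gamma(t-T)}$. Let $\rho(t)$ be the large bracket in \eqref{remainder} plus an arbitrary positive constant. Then $\rho(s)\le e^{\gamma|t-s|}\rho(t)$. Let $\Sigma=\max_{[T,T']}\|r\|/\rho$. Integrating \eqref{unstable} backwards from $T'$ gives $|\au|+\|f\|\le C(1+\eps_1\Sigma)\rho$. Then \eqref{duhamel} gives $\Sigma\le C(1+\eps_1\Sigma)$, which proves \eqref{remainder}.
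\end{proof}

If $P$ is admissible and $\zeta$ is a reference motion, the difference $y=z-\zeta$ satisfies
\begin{equation}\label{ydiff}
M_jy_j'=k_j(y_{j+1}-y_j)-k_{j-1}(y_j-y_{j-1})+\mathcal R_j ,
\end{equation}
where $k_j=0$ for $j\notin J'$, and $k_j=\frac{\pi_j\sigma_j}{t}\int_0^1e^{-s\sigma_j(y_{j+1}-y_j)}ds>0$ for $j\in J'$. Looking at the largest and the smallest component of $y$ shows that
\begin{equation}\label{contract}
\max_j|y_j(t)|\le\max_j|y_j(T)|+C\int_T^t|\mathcal R(s)|\,ds .
\end{equation}

\section{Asymptotic motion of the waves}\label{sec:motion}

\begin{proposition}\label{prop:motion}
Assume that $u$ converges to $P$. Then $P$ is admissible and the estimates of Theorem \ref{thm:real} hold. Moreover, let $j_0$ be the number of waves with $c_j\le0$, and let $s>0$ be smaller than $|c_j|$ for all $j\notin J$. Then
\begin{equation}\label{energy}
\int_{-st}^{st}\Bigl(\tfrac12|u_x|^2+V(u)-V(m_{j_0})\Bigr)dx\longrightarrow E(P)\quad\text{as }t\to+\infty .
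\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop:mod} applies on some interval $[T,+\infty)$. Letting $T'\to+\infty$ gives
\begin{equation}\label{errors}
\|r\|\le C(\eta+e^{-\gamma t}),\qquad|\mathcal R|\le C(\eta^{1+\vartheta}+e^{-\gamma t}).
\end{equation}
If $J'$ is empty then $\eta=0$, so $r$ and each $z_j-c_jt$ converge exponentially. In Steps 1 to 4 we assume that $J'$ is not empty.

\emph{Step 1: the error is integrable.} Let $\Phi=\sum_{j\in J'}F_j/\sigma_j+Ke^{-2\gamma t}$. By (H5) no $\kappa_j$ vanishes, and $F_j=0$ outside $J'$. Hence $\sum_{j\in J}(F_{j-1}-F_j)^2\ge\eta^2/C$. For large $K$ and $t$, \eqref{reduced} and \eqref{errors} give
\[
\Phi'=-\sum_{j\in J}(F_{j-1}-F_j)z_j'-2\gamma Ke^{-2\gamma t}\le-\frac{\eta^2+e^{-2\gamma t}}{C}\le-\frac{\Phi^2}{C'} .
\]
Since $\Phi\to0$, it follows that $0<\Phi\le C/t$ and $\int_t^\infty\eta^2\le C/t$. By H\"older's inequality $\int_t^{2t}\eta^{1+\vartheta}\le Ct^{-\vartheta}$. So $\mathcal R$ is integrable.

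\emph{Step 2: admissibility.} For $j\in J'$, summing \eqref{reduced} shows that
\[
\sum_{i\in J,\ i\le j}M_iz_i'+F_j\qquad\text{and}\qquad\sum_{i\in J,\ i>j}M_iz_i'-F_j
\]
are integrable. If $\kappa_j<0$, the barycentre of the first group is bounded from below and that of the second group is bounded from above. Then $\ell_j$ is bounded, a contradiction.

\emph{Step 3: positions.} Take any reference motion $\zeta$. By \eqref{contract}, $y=z-\zeta$ is bounded. Hence $\eta\le C/t$, $\|r\|\le C/t$, $|\mathcal R|\le Ct^{-1-\vartheta}$, and $k_j\ge1/(Ct)$ for $j\in J'$. By \eqref{ydiff}, the components $y_j$ with $j\notin J$ converge at the rate $t^{-\vartheta}$. So does the barycentre $\bar y$ of $(y_j)_{j\in J}$ for the weights $M_j$. The quantity $\Delta=\sum_{j\in J}M_j(y_j-\bar y)^2$ satisfies
\[
\Delta'\le-2\sum_{j\in J'}k_j(y_{j+1}-y_j)^2+Ct^{-1-\vartheta}\le-\frac{\Delta}{Ct}+Ct^{-1-\vartheta},
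\]
so it decays like a power of $t$. After adjusting the free constants of $\zeta$, we get $z-\zeta=O(t^{-\nu})$.

\emph{Step 4: travelling fronts.} Let $s'>0$ be small, and let $\chi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. By Section \ref{ss:min}(c), the function $m_{j_0}+\chi(x-2s't)(u-m_{j_0})$ solves \eqref{pde} up to a forcing term which decays exponentially in $X$. It converges to the pattern made of the fronts of $P$ with positive speed, and for this pattern $\eta=0$. The forcing term only adds to \eqref{f}, where it is treated like $\omega$. So \eqref{errors} holds with $\eta=0$ and a smaller $\gamma$, and the convergence is exponential on $\{x\ge3s't\}$. If there is no front with positive speed, the same conclusion follows from \eqref{sub}. The left side is symmetric.

\emph{Step 5: energy.} In all cases $\|r\|+\|f\|\le C/t$, so $\|r\|_{C^1}\le C/t$ by parabolic regularity. Since $\int_\R(|U_x|+|\nabla V(U)|)$ is bounded, replacing $u$ by $U(z)$ changes the integral in \eqref{energy} by $O(1/t)$. For $U(z)$ the limit is $E(P)$, by the exponential decay of the tails.
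\end{proof}

\section{The manifold of trapped solutions}\label{sec:trapped}

\subsection{Notation and statement}

Let $P$ be admissible, $\zeta$ a reference motion, and $N=\ind(P)$. Let $\delta>0$ be small and let $T$ satisfy $T^{-\vartheta}\le\delta^2$. Constants below do not depend on $\delta$ and $T$. With positions $\zeta(T)$, define
\[
\mathbf e\,b=\sum_{j,\ \alpha\ge1}b_{j\alpha}e_{j\alpha}\quad(b\in\R^N),\qquad X_0=\{g\in X:\langle g,\psi_{j\alpha}\rangle=0\text{ whenever }\alpha\ge1\}.
\]
Then $X=X_0\oplus\mathbf e\,\R^N$, with projections bounded uniformly in $T$. Let
\[
\mathcal N=\{U(\zeta(T))+g+\mathbf e\,b:\ g\in X_0,\ \|g\|<\delta^2,\ |b|\le2\delta\}.
\]
For a solution $v$ with $v(T)\in\mathcal N$, the \emph{exit time} $T^*\in[T,+\infty]$ is the first time at which $|\au|\ge\delta$. The solution is \emph{trapped} if $T^*=+\infty$.

\begin{proposition}\label{prop:trapped}
If $\delta$ is small enough, the following conclusions hold.
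\begin{enumerate}
\item The modulation is defined up to $T^*$, and $\|v(t)-U(\zeta(t))\|\le C\delta$ up to this time. Trapped solutions converge to $P$.
\item If $T<T^*<+\infty$, there are $j$ and $\alpha\ge1$ such that, at time $T^*$,
\begin{equation}\label{exit}
|\langle v_{xx}+c_jv_x-\nabla V(v),\psi_{j\alpha}\rangle|\ge\delta/C .
\end{equation}
\item There is a $C^1$ function $h$ on $\{g\in X_0:\|g\|<\delta^2\}$, with $|h|\le2\delta$, such that $v$ is trapped if and only if $\Theta(v(T)):=b-h(g)$ vanishes. At such a point, the components of $D\Theta$ are given by $N$ linearly independent functions of $L^1(\R,\R^d)$.
\end{enumerate}
\end{proposition}

\subsection{Estimates up to the exit time}

As long as $|z-\zeta|\le\sqrt\delta$, we have $\eta+\omega\le C/t$ and $\iota\le Ct^{-\vartheta}\le C\delta^2$, and $\omega$ decays exponentially. At time $T$, the moments $a^0$ of $g+\mathbf e\,b$ are $O(\delta^2)$. Hence
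\begin{equation}\label{initial}
|z(T)-\zeta(T)|\le C\delta^2,\qquad\|r(T)\|\le C\delta,\qquad\au(T)=b+O(\delta^2).
\end{equation}
Let $T'\le T^*$ be such that $|z-\zeta|+\|r\|\le\sqrt\delta$ on $[T,T']$. By \eqref{remainder},
\begin{equation}\label{boot}
\|r(t)\|\le C\bigl(\delta e^{-\gamma(t-T)}+\delta e^{-\gamma(T'-t)}+1/t\bigr)\le C'\delta .
\end{equation}
So $\int_T^{T'}|\mathcal R|\le C(\delta^2+T^{-\vartheta})$, and \eqref{contract} gives $|z-\zeta|\le C\delta^2$. For small $\delta$ these bounds improve the assumed one, so they hold up to $T^*$. If $T^*=+\infty$, letting $T'\to+\infty$ in \eqref{boot} gives $r\to0$. This proves conclusion 1.

Expanding around $\phi_j$, the pairing in \eqref{exit} equals $\lambda_{j\alpha}a_{j\alpha}+O(\|r\|^2+\iota)$. The error is $O(\delta^2)$ and $|\au(T^*)|=\delta$. This proves conclusion 2.

\subsection{Existence of trapped solutions}

If $N=0$ every solution is trapped, and there is nothing more to prove. Let $N\ge1$, fix $g$, and suppose that $T^*$ is finite for all $|b|\le2\delta$. If $|\au(T^*)|=\delta$, then \eqref{unstable} gives $\frac{d}{dt}|\au|\ge\gamma_0\delta-C\delta^2>0$ at time $T^*$. So $T^*$ is a continuous function of $b$, and so is the unit vector $\au(T^*)/|\au(T^*)|$. For $|b|=2\delta$, \eqref{initial} shows that $T^*=T$ and that this vector is close to $b/|b|$. A map of degree one between spheres cannot extend continuously to the ball. Hence some $b$ gives a trapped solution.

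\subsection{Uniqueness and regularity}

Consider the linear system
\begin{equation}\label{linB}
w_t=w_{xx}-B(x,t)w,\qquad\text{where }\sup_{t\ge T}\|B(t)-D^2V(U(\zeta(t)))\|\le C\delta .
\end{equation}
Apply Lemma \ref{lem:linear} with $z=\zeta$ and $\|f\|\le C\delta\|w\|$. In this subsection $a$ denotes the moments of $w$. For $\kappa\in\{\gamma_0/4,\gamma_0/2\}$ and $T'>T$, let
\[
\Sigma=\max_{t\in[T,T']}e^{-\kappa(t-T)}\|w(t)\|,\qquad A=e^{-\kappa(T'-T)}|\au(T')| .
\]
Integrating \eqref{moments} forwards for $a^0$ and backwards for $\au$ gives
\[
|a^0(t)|\le Ce^{\kappa(t-T)}(\|w(T)\|+\delta\Sigma),\qquad|\au(t)|\le e^{\kappa(t-T)}(A+C\delta\Sigma).
\]
Then \eqref{duhamel} gives $\Sigma\le C(\|w(T)\|+A)$. If $w(T)=g-\mathbf e\,b$, with $g$ now arbitrary in $X$, we also have $|b|\le2|\au(T)|+C\|g\|$. Altogether,
\begin{equation}\label{bvp}
|b|+\Sigma\le C(\|g\|+A).
\end{equation}

For $g=0$, this shows that the linear map $b\mapsto\au(T')$ is invertible. So for each $g\in X$ there is a unique $b=H_{B,T'}\,g$ such that $\au(T')=0$. The linear map $H_{B,T'}:X\to\R^N$ is uniformly bounded and satisfies $H_{B,T'}\,\mathbf e=\mathrm{Id}$. It depends continuously on $B|_{[T,T']}$. Its components are given by $L^1$ functions, since $\au(T')$ is obtained by pairing $w(T)$ with solutions of the adjoint system whose data at $T'$ are integrable.

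Let $T''>T'$. By \eqref{bvp} with $\kappa=\gamma_0/4$, the solution that defines $H_{B,T''}\,g$ has norm at most $Ce^{\gamma_0(T'-T)/4}\|g\|$ at time $T'$. Subtract the solution that defines $H_{B,T'}\,g$, and apply \eqref{bvp} on $[T,T']$ with $\kappa=\gamma_0/2$. This gives
\[
\|H_{B,T''}-H_{B,T'}\|\le Ce^{-\gamma_0(T'-T)/4}.
\]
So $H_{B,T'}$ converges, uniformly in $B$, to a map $H_B$ with $H_B\,\mathbf e=\mathrm{Id}$. Its components belong to $L^1$, which is closed in $X^*$. It depends continuously on $B$ for the uniform convergence on bounded time intervals. The same subtraction shows that $H_Bw(T)=0$ for every bounded solution $w$ of \eqref{linB}.

Now let $v^1,v^2$ be trapped solutions with coordinates $(g^1,b^1)$ and $(g^2,b^2)$. Their difference $w$ is a bounded solution of \eqref{linB} with $B=\int_0^1D^2V(v^1+sw)\,ds$. Therefore
\[
b^2-b^1=-H_B(g^2-g^1).
\]
So the trapped solutions form the graph of a Lipschitz function $h$. As $g^2\to g^1$, the matrix $B$ tends to $D^2V(v^1)$ uniformly on bounded time intervals. Hence $h$ is differentiable at $g^1$, and its differential is the restriction of $-H_{D^2V(v^1)}$ to $X_0$. This differential is continuous in $g^1$. Finally $D\Theta(v^1(T))=H_{D^2V(v^1)}$, which is onto. Proposition \ref{prop:trapped} is proved. \qed

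\section{Solutions that leave a pattern do not return}\label{sec:noreturn}

\subsection{Notation and statement}\label{ss:setting}

Let $u$ converge to $P$, and let $\zeta$ be the reference motion given by Proposition \ref{prop:motion}. Fix $\delta$ as in Proposition \ref{prop:trapped}, with $C\delta<\varrho/2$. For $T$ large enough, $u(T)$ is interior to $\mathcal N$ and $u$ is trapped. Fix such a $T$.

\begin{proposition}\label{prop:noreturn}
If $v(0)$ is close enough to $u(0)$ and $v$ is not trapped, then $v$ converges to a pattern $P'\succ P$.
\end{proposition}

The time needed by $v$ to approach $P'$ cannot be controlled. The proof therefore follows the fronts of $v$ for all times, from the fastest to the slowest.

\subsection{A Liouville theorem}

The next statement uses only \eqref{rho}.

\begin{theorem}\label{thm:liouville}
Let $w$ be a bounded solution of \eqref{pde} on $\R\times\R$, let $m$ be a minimum point, and let $c>0$. Assume that for every $\eps>0$ there is $C_\eps$ such that
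\[
x\ge ct+\eps|t|+C_\eps\implies|w(x,t)-m|\le\varrho .
\]
Then $w(x,t)=\phi(x-ct)$ for a solution $\phi$ of \eqref{ode} with $\phi(+\infty)=m$.
\end{theorem}

\begin{proof}
Let $\eps\le\mu/c$ and $g(t)=ct+\eps\sqrt{1+t^2}+C_\eps$. Since $cg'-c^2+\mu\ge0$, the function $\varrho e^{-c(x-g(t))}+\varrho e^{-\mu(t-t_0)}$ is a supersolution for \eqref{sub} on $\{t\ge t_0,\ x\ge g(t)\}$. Letting $t_0\to-\infty$ and using interior estimates, we get
\[
|w-m|+|w_x|+|w_t|\le C\min\bigl(1,e^{-c(x-g(t))}\bigr)\quad\text{on }\R\times\R .
\]
Therefore the energy
\[
\mathcal E_s(t)=\int_\R e^{s(x-st)}\Bigl(\tfrac12|w_x|^2+V(w)-V(m)\Bigr)dx
\]
is finite and continuous with respect to $s\in(0,2c)$. It satisfies
\[
|\mathcal E_s(t)|\le C_{s,\eps}\,e^{s(g(t)-st)},\qquad\mathcal E_s'(t)=-\int_\R e^{s(x-st)}|w_t+sw_x|^2\,dx .
\]
If $s>c$, choose $\eps<s-c$. Then $\mathcal E_s(t)\to0$ as $t\to+\infty$, so $\mathcal E_s\ge0$ at all times. If $s<c$, choose $\eps<c-s$. Then $\mathcal E_s(t)\to0$ as $t\to-\infty$, so $\mathcal E_s\le0$ at all times. By continuity $\mathcal E_c\equiv0$, and thus $w_t+cw_x\equiv0$.
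\end{proof}

Call $s>0$ \emph{regular} if it is not the speed of a wave. Regular values are dense, by Lemma \ref{lem:finite}.

\begin{corollary}\label{cor:touch}
Let $s$ be regular and $K>0$. There is $R_s$ such that no solution $v$ on $\R\times[-R_s,R_s]$, bounded by $K$, satisfies for some minimum point $m$
\[
|v(0,0)-m|=\varrho\qquad\text{and}\qquad|v-m|\le\varrho\ \text{ on }\{|t|\le R_s,\ 1\le x-st\le R_s\}.
\]
\end{corollary}

\begin{proof}
Otherwise a limit of such solutions satisfies the assumption of Theorem \ref{thm:liouville} with $c=s$. Its profile is not constant, so it is a wave with speed $s$ by (H2).
\end{proof}

\subsection{Persistence of the fronts}

Let $v_n$ be bistable solutions with $v_n(0)\to u(0)$, and let $P_n$ be their patterns. Let $\tau_n\to+\infty$ so slowly that
\begin{equation}\label{slow}
\tau_n\sup_{1\le t\le3\tau_n}\|v_n(t)-u(t)\|_{C^1}\longrightarrow0 .
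\end{equation}
Let $j_0$ be the number of waves of $P$ with $c_j\le0$. Fix $s_0>0$ such that $4s_0<|c_j|$ for all $j\notin J$.

\begin{proposition}\label{prop:persist}
Assume that $\bc^+(P_n)\le\bc^+(P)$ for all $n$. Then, for large $n$:
\begin{enumerate}
\item $P_n$ and $P$ have the same waves with positive speed;
\item for each $j>j_0$ there is a function $X_n:[\tau_n,+\infty)\to\R$ with $X_n(\tau_n)-\zeta_j(\tau_n)\to0$ such that, for every $L>0$,
\begin{equation}\label{track}
\sup_{t\ge\tau_n}\Bigl(\sup_{|x|\le L}|v_n(X_n(t)+x,t)-\phi_j(x)|+\sup_{0\le h\le1}|X_n(t+h)-X_n(t)-c_jh|\Bigr)\longrightarrow0;
\end{equation}
\item $|v_n-m_{j_0}|\le\varrho$ on $\{t\ge\tau_n,\ s_0t\le x\le3s_0t\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be close to $U(z)$, with large gaps, and set $z_0=-\infty$ and $z_{q+1}=+\infty$. The \emph{$j$-th plateau} of $v$ is the component of $\{x:|v(x)-m_j|<\varrho\}$ which contains $(z_j+1,z_{j+1}-L_0)$, where $L_0$ is a large constant depending only on $\phi_{j+1}$. By Section \ref{ss:min}(b), its left end is $z_j+o(1)$. The same terminology applies to the patterns $P_n$.

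A \emph{corridor of rank $j$} is a sequence of functions $\Gamma_n:[\tau_n,+\infty)\to\R$ with the following properties for large $n$.
\begin{description}
\item[(C1)] $\Gamma_n(t)\ge3s_0t$ and $|\Gamma_n(t)-\Gamma_n(t')|\le C(1+|t-t'|)$, with $C$ independent of $n$.
\item[(C2)] $|v_n(x,t)-m_j|<\varrho$ for $|x-\Gamma_n(t)|\le\rho_n$, where $\rho_n\to+\infty$.
\item[(C3)] For $t\in[\tau_n,3\tau_n]$, when $v_n(t)$ is close to $U(\zeta(t))$, the point $\Gamma_n(t)$ lies in its $j$-th plateau.
\item[(C4)] The last $q-j$ waves of $P_n$ are $\phi_{j+1},\dots,\phi_q$. For $t$ large, depending on $n$, the point $\Gamma_n(t)$ lies in the plateau of $v_n(t)$ which has exactly these waves on its right.
\end{description}
By Section \ref{ss:min}(d), applied at a fixed large time, $\Gamma_n(t)=C_0t$ is a corridor of rank $q$ if $C_0$ is large. We argue by descending induction. Assume that a corridor of rank $j\ge j_0$ is given.

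\emph{Step 1: the edge.} Let $X_n(t)\in[-\infty,\Gamma_n(t)-\rho_n]$ be the left end of the component of $\{x:|v_n(x,t)-m_j|<\varrho\}$ which contains $\Gamma_n(t)$. It need not be continuous. By (C3), $X_n-\zeta_j\to0$ uniformly on $[\tau_n,3\tau_n]$; if $j=0$ then $X_n=-\infty$ there. By (C4) and the assumption on $\bc^+(P_n)$, the next wave of $P_n$, if there is one, has speed at most $\max(c_j,0)$. So
\begin{equation}\label{finalspeed}
\limsup_{t\to+\infty}X_n(t)/t\le\max(c_j,0).
\end{equation}

\emph{Step 2: a maximum principle for the edge.} Let $s$ be regular and $f_n(t)=X_n(t)-st$. We claim that, for $n$ large depending on $s$, and for $\tau_n\le t_1\le t_2-R_s$,
\begin{equation}\label{maxedge}
\sup_{[t_1,t_2]}f_n=\max\Bigl(\sup_{[t_1,t_1+R_s]}f_n,\ \sup_{[t_2-R_s,t_2]}f_n\Bigr).
\end{equation}
If not, the left-hand side is finite, and $f_n(t_0)$ is within less than $1$ of it for some $t_0\in(t_1+R_s,t_2-R_s)$. Suppose that $|t|\le R_s$ and $1\le x-st\le R_s$. Then $X_n(t_0)+x>X_n(t_0+t)$ by the choice of $t_0$. Also $X_n(t_0)+x\le\Gamma_n(t_0+t)$, by (C1) and because $\rho_n$ is large. So $v_n(X_n(t_0)+\cdot,t_0+\cdot)$ contradicts Corollary \ref{cor:touch}.

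If $s>\max(c_j,0)$, letting $t_2\to+\infty$ and using \eqref{finalspeed} gives
\begin{equation}\label{future}
\sup_{[t_1,+\infty)}f_n=\sup_{[t_1,t_1+R_s]}f_n\qquad\text{for all }t_1\ge\tau_n .
\end{equation}
If $0<s<c_j$, then $f_n(2\tau_n)>\sup_{[\tau_n,\tau_n+R_s]}f_n$ for large $n$, and therefore
\begin{equation}\label{past}
\sup_{[\tau_n,t_2]}f_n=\sup_{[t_2-R_s,t_2]}f_n>-\infty\qquad\text{for all }t_2\ge2\tau_n .
\end{equation}

\emph{Step 3: the edge is always a front with speed $c_j$.} Let $j>j_0$ and take any times $t_n\ge2\tau_n$. Fix regular values $s_-<c_j<s_+$, let $R^*=\max(R_{s_-},R_{s_+})$, and let
\[
Z_n=\sup_{|t|\le R^*}X_n(t_n+t).
\]
This quantity is finite by \eqref{past}. Using \eqref{future} with $s_+$ and \eqref{past} with $s_-$, we get
\[
X_n(t_n+t)-Z_n\le C(1+|t|)\qquad\text{for }t\ge-\tau_n .
\]
This bounds the right-hand sides of \eqref{future} and \eqref{past}, at the time $t_n$, for every other regular $s$. Hence, for $n$ large depending on $s$,
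\[
X_n(t_n+t)-Z_n\le st+C_s\qquad\text{if }s>c_j\text{ and }t\ge0,\quad\text{or if }s<c_j\text{ and }-\tau_n\le t\le0 .
\]
Moreover $\Gamma_n(t_n+t)-Z_n\to+\infty$ for each $t$. So any limit $w$ of a subsequence of $v_n(Z_n+\cdot,t_n+\cdot)$ satisfies the assumption of Theorem \ref{thm:liouville}, with $m=m_j$ and $c=c_j$. By the definition of $Z_n$, we have $|w(0,t)-m_j|=\varrho$ for some $|t|\le R^*$. By (H2), $w(x,t)=\phi(x-c_jt-\xi_0)$ for a wave $\phi$ with speed $c_j$ and limit $m_j$ at $+\infty$.

The function $|\phi-m_j|$ crosses the value $\varrho$ transversally at $0$, and $X_n(t_n+t)-Z_n$ is locally bounded from above. Hence $X_n(t_n+t)-Z_n\to\xi_0+c_jt$ locally uniformly. Along the subsequence we thus have
\begin{equation}\label{seq}
v_n(X_n(t_n)+x,t_n+t)\to\phi(x-c_jt),\qquad X_n(t_n+t)-X_n(t_n)\to c_jt,
\end{equation}
locally uniformly in $x\in\R$ and $t\ge0$. For $t_n\in[\tau_n,2\tau_n]$, \eqref{seq} holds with $\phi=\phi_j$, by \eqref{slow}.

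\emph{Step 4: the front is $\phi_j$.} By Lemma \ref{lem:finite} there are finitely many candidates for $\phi$, and they are pairwise distinct on $[0,1]$. The times $t_n$ were arbitrary, and Step 3 applies to every subsequence. So, for large $n$ and every $t\ge\tau_n$, exactly one candidate is close to $v_n(X_n(t)+\cdot,t)$ on $[0,1]$. By \eqref{seq}, it is the same at the times $t$ and $t+h$ for $0\le h\le1$. It is therefore always $\phi_j$, and \eqref{track} follows.

Now fix a large $n$ and let $t\to+\infty$. By (C4), $v_n(X_n(t)+\cdot,t)$ converges locally to the next wave of $P_n$, and $X_n(t)/t$ converges to its speed. By \eqref{track}, this wave and its speed tend to $\phi_j$ and $c_j$ as $n\to\infty$. By Lemma \ref{lem:finite}, this wave equals $\phi_j$ for large $n$.

If $\rho_n'\to+\infty$ slowly enough, then \eqref{track} holds with $L=3\rho_n'$, and $X_n-2\rho_n'$ is a corridor of rank $j-1$. Indeed, (C1) and (C2) follow from \eqref{track}, while (C3) and (C4) follow from the positions of $X_n$ just found.

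\emph{Step 5: end of the induction.} We reach a corridor of rank $j_0$. Property (C4) and the assumption on $\bc^+(P_n)$ give conclusion 1. Take a regular $s<s_0$. On $[\tau_n,\tau_n+R_s]$ we have $X_n\le C\log\tau_n$, so $f_n\le0$ there. By \eqref{future}, $X_n(t)\le st$ for all $t\ge\tau_n$. Together with (C1), this gives conclusion 3.
\end{proof}

By the symmetry $x\mapsto-x$, the same proposition holds for the fronts with negative speed.

\subsection{Proof of Proposition \ref{prop:noreturn}}

Suppose the contrary. Since $\Xb$ is open, Theorem \ref{thm:risler} gives solutions $v_n$, not trapped, with $v_n(0)\to u(0)$ and with patterns $P_n\not\succ P$. By conclusion 1 of Proposition \ref{prop:persist}, neither $\bc^+(P_n)<\bc^+(P)$ nor $\bc^-(P_n)<\bc^-(P)$ can hold along a subsequence. So, for large $n$,
\begin{equation}\label{absurd}
\bc^\pm(P_n)=\bc^\pm(P)\qquad\text{and}\qquad E(P_n)\ge E(P),
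\end{equation}
and Proposition \ref{prop:persist} applies on both sides.

Since $u$ is trapped, the exit times $T_n^*$ go to $+\infty$. We choose $\tau_n\le T_n^*/3$. Along a subsequence, the indices $j,\alpha$ in \eqref{exit} are constant, and $v_n(\zeta_j(T_n^*)+\cdot,T_n^*+\cdot)$ converges locally to a solution $w$. By \eqref{exit},
\begin{equation}\label{notwave}
w(\cdot,0)\text{ is not a solution of \eqref{ode} with }c=c_j .
\end{equation}

\paragraph{Case 1: $c_j\ne0$.} Say $c_j>0$, and let $X_n$ be as in \eqref{track}. The point $v_n(X_n(t),t)$ is at distance at least $\varrho$ from every minimum point. On $[\tau_n,T_n^*]$ we have $\|v_n-U(\zeta)\|<\varrho/2$, so $X_n(t)$ is at bounded distance from one of the points $\zeta_i(t)$. The gaps of $\zeta$ are large, $X_n$ moves by a bounded amount in unit time, and it starts near $\zeta_j$. Hence $X_n(T_n^*)-\zeta_j(T_n^*)$ is bounded. By \eqref{track}, $w(\cdot,0)$ is a translate of $\phi_j$, which contradicts \eqref{notwave}.

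\paragraph{Case 2: $c_j=0$.} Let $\mathcal E_n(t)$ be the integral in \eqref{energy}, for the solution $v_n$ and $s=2s_0$. By \eqref{slow} and \eqref{energy}, $\mathcal E_n(2\tau_n)\to E(P)$. The patterns $P_n$ and $P$ have the same travelling fronts and the same limits at both ends. So \eqref{energy} also gives $\mathcal E_n(t)\to E(P_n)$ as $t\to+\infty$; if $P_n$ has no wave, this follows from Section \ref{ss:min}(a).

By conclusion 3 of Proposition \ref{prop:persist} and Section \ref{ss:min}(c), the boundary terms in $\mathcal E_n'$ are exponentially small, uniformly in $n$:
\[
\mathcal E_n'(t)\le-\int_{-2s_0t}^{2s_0t}|\partial_tv_n|^2\,dx+Ce^{-\gamma t}\qquad\text{for }t\ge2\tau_n .
\]
Since $\zeta_j(T_n^*)=O(\log T_n^*)$, integration and Fatou's lemma give
\[
\limsup_{n\to\infty}E(P_n)\le E(P)-\int_{-1}^1\!\int_\R|w_t|^2\,dx\,dt .
\]
The last integral is positive by \eqref{notwave}. This contradicts \eqref{absurd}, and Proposition \ref{prop:noreturn} is proved. \qed

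\section{Proof of the main results}\label{sec:proofs}

For a pattern without waves, Section \ref{ss:min}(a) shows that $W(P)$ is nonempty and open, and that its solutions are Lyapunov stable and converge exponentially. We may thus assume $q\ge1$.

\subsection{Proof of Theorem \ref{thm:real}}

Proposition \ref{prop:motion} gives the necessity of admissibility and the estimates. If $P$ is admissible, Proposition \ref{prop:trapped} provides a trapped solution $v$, and $v(T)\in W(P)$. \qed

\subsection{Proof of Theorem \ref{thm:strat}}

The partition and its countability follow from Theorems \ref{thm:risler} and \ref{thm:real} and Lemma \ref{lem:finite}. Let $u(0)\in W(P)$, and take $\delta$ and $T$ as in Section \ref{ss:setting}. Near $u(0)$, trapped solutions converge to $P$, and the other solutions converge to patterns $P'\succ P$. This is conclusion 2. As $P'\succ P$ implies $P'\ne P$, the set $W(P)$ coincides near $u(0)$ with the zero set of the $C^1$ map $\Theta\circ S_T$, which takes values in $\R^N$.

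It remains to prove that $D(\Theta\circ S_T)(u(0))$ is onto. A nontrivial combination of the components of $D\Theta(u(T))$ is given by a nonzero function $\psi_T\in L^1$. Its composition with $DS_T(u(0))$ is given by $\psi(0)\in L^1$, where
\[
-\psi_t=\psi_{xx}-D^2V(u)\psi,\qquad\psi(T)=\psi_T .
\]
This solution is continuous on $[0,T]$ with values in $L^1$, and on $[0,T)$ with values in $H^1$. For the heat operator with a bounded matrix potential, an $L^2$ solution which vanishes at the end of its evolution vanishes throughout (backward uniqueness, \cite{LM}). So $\psi(0)=0$ would imply $\psi_T=0$. The components of $D(\Theta\circ S_T)(u(0))$ are thus $N$ linearly independent $L^1$ functions, and conclusion 1 follows. \qed

\subsection{Proof of Theorem \ref{thm:typical}}

We begin with conclusion 3. Fix $P$ with $N=\ind(P)\ge\max(p,1)$. Take $(s,Y)\in\R^p\times[-1,1]^{\mathbb N}$ such that $\Upsilon(s)+G\in W(P)$. Let $\tilde\Theta$ be the local defining map of $W(P)$ constructed above. The components of its differential are independent $L^1$ functions, so there are indices $l_1,\dots,l_N$ such that the vectors $D\tilde\Theta\cdot g_{l_i}$ form a basis of $\R^N$. This remains true in a neighbourhood of $(s,Y)$.

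In this neighbourhood, freeze all the $Y_l$ except $Y'=(Y_{l_1},\dots,Y_{l_N})$. The zeros of $(s,Y')\mapsto\tilde\Theta(\Upsilon(s)+G)$ form a $C^1$ manifold of dimension $p\le N$. By Sard's theorem, the critical values of its projection onto $Y'$ have measure zero. If $p<N$, a regular value is not attained. If $p=N$, the intersections above a regular value are transverse. We conclude by Fubini's theorem, since $\R^p\times[-1,1]^{\mathbb N}$ is second countable and there are countably many patterns.

Conclusion 2 is the case $p=0$. It implies the density of $X_{\mathrm{stab}}$, because the $g_l$ may be multiplied by a small constant. Openness follows from Theorem \ref{thm:strat}.

Finally, let $u$ converge to $P$. If $\ind(P)=0$, all nearby solutions are trapped, so they remain within $C\delta$ of $u$ for $t\ge T$. As $\delta$ is arbitrary, $u$ is Lyapunov stable. If $\ind(P)>0$, there are solutions $v_n$, not trapped, with $v_n(0)\to u(0)$. At the times $T_n^*\to+\infty$ their unstable moments have norm $\delta$, while those of $u$ go to $0$. Hence $\|v_n(T_n^*)-u(T_n^*)\|\ge\delta/C$ for large $n$, and $u$ is not Lyapunov stable. \qed

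\subsection{Proof of Corollary \ref{cor:main}}

In view of Theorems \ref{thm:gen} to \ref{thm:typical}, it only remains to see that a symmetric pulse has positive index. This fact is known, see \cite{BCJ}; here is a short argument. Let $\phi$ be an even pulse and
\[
\mathcal Q(y)=\int_\R\bigl(|y'|^2+D^2V(\phi)y\cdot y\bigr).
\]
The function $y=\phi'\,\mathbf 1_{(-\infty,0]}$ belongs to $H^1$ and $\mathcal Q(y)=0$. If $\mathcal Q$ were nonnegative, $y$ would minimize it and solve $L_\phi y=0$. This is impossible, as $y$ is nonzero and vanishes on a half-line. \qed

\section{An open set of potentials with infinitely many open strata}\label{sec:example}

Let $d=2$. In polar coordinates $(\rho,\varphi)$, take a smooth coercive Morse potential which, near the unit circle, equals
\[
V=(1-\cos\varphi)(3-2\rho)+\tfrac K2(\rho-1)^2,\qquad K>1 .
\]
The point $m=(1,0)$ is a minimum point, with $\sigma(m)=1$. The function $\varphi(\xi)=4\arctan e^\xi$ satisfies $\varphi''=\sin\varphi$ and $\varphi'^2=2(1-\cos\varphi)$. So $\phi=(\cos\varphi,\sin\varphi)$ is a pulse. For this translate $A^\mp(\phi)=(0,\pm4)$, so two copies of $\phi$ repel each other.

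This pulse is stable for large $K$. Indeed, the form $\mathcal Q$ is the sum of a form independent of $K$ and of $K\int(y\cdot\phi)^2$. On tangent fields $y=\alpha\phi'$ it equals $\int\alpha'^2|\phi'|^2$. Suppose that, along a sequence $K\to+\infty$, there are unit vectors of $L^2$ orthogonal to $\phi'$ with $\mathcal Q\le0$. A subsequence converges weakly in $H^1$ to a tangent field $y$, orthogonal to $\phi'$, with $\mathcal Q(y)\le0$. This field is nonzero because $D^2V(m)$ is positive definite. This is a contradiction.

By Lemma \ref{lem:cont}, the pulse persists for nearby potentials. It remains stable, and the sign of $A^+\cdot A^-$ is preserved because the smallest eigenvalue of $D^2V(m)$ is simple. For every $q$, the pattern made of $q$ copies of this pulse is then admissible and has index $0$. By Theorems \ref{thm:real} and \ref{thm:strat}, for every potential satisfying (H) in this open set, infinitely many patterns have a nonempty open basin of attraction.

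\end{document}
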